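\documentclass[11pt, reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{facts}[theorem]{Facts}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{Hilbert's Fifth Problem for Continuous Association Schemes and Hypergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Voit's continuous association schemes generalize both association schemes and homogeneous spaces with compact stabilizers. Their axioms contain no differentiability and no group action. We extend the theorems of Gleason, Montgomery--Zippin and Yamabe to this setting. First, every second countable hypergroup has arbitrarily small compact subhypergroups whose quotients have no small subhypergroups. Second, every continuous association scheme with the translation property (T2), in particular every compact one, is a projective limit of real-analytic Riemannian manifolds. If its space is finite-dimensional and locally connected, then this space is itself an analytic manifold, and the transition operators preserve analytic functions. The analytic structure comes from a nonlinear convolution equation.

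As a consequence, the hypergroups which interpolate the noncompact Grassmann manifolds can be associated with such schemes only for a discrete set of parameters. We also answer four of the five problems posed by Voit.
\end{abstract}

\section{Introduction}

A locally compact group which is finite-dimensional and locally connected is a Lie group, and every connected locally compact group is a projective limit of Lie groups. This is the solution of Hilbert's fifth problem by Gleason \cite{G}, Montgomery and Zippin \cite{MZ}, and Yamabe \cite{Y}. We prove corresponding results for the following objects of Voit \cite{V}. All locally compact spaces are second countable, and hypergroups are understood in the sense of \cite{J}, \cite{BH}.

\begin{definition}
Let $X,D$ be locally compact spaces. Let $K_h(x,\cdot)$ be probability measures on $X$ which depend weakly continuously on $(x,h)\in X\times D$, and put $T_hu(x):=\int u(y)\,K_h(x,dy)$. Then $(X,D,K)$ is a continuous association scheme (CAS) if:
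\begin{enumerate}
\item[(1)] The sets $R_h(x):=\supp K_h(x,\cdot)$ are compact and depend continuously on $(x,h)$ in the Hausdorff topology.
\item[(2)] For every $x$ they form a partition of $X$, and the map $\pi:X\times X\to D$ given by $y\in R_{\pi(x,y)}(x)$ is continuous.
\item[(3)] $D$ is a hypergroup, $T_e$ is the identity, and $T_aT_b=\int T_h\,d(\delta_a*\delta_b)(h)$ for $a,b\in D$.
\item[(4)] There is a Radon measure $\omega_X$ with full support for which $T_{\bar h}$ is adjoint to $T_h$.
\end{enumerate}
The CAS has property (T2) if, for a suitable left Haar measure $\omega$ of $D$,
$$T_fu(x):=\int_D f(h)\,T_hu(x)\,d\omega(h)=\int_X f(\pi(x,y))\,u(y)\,d\omega_X(y)$$
for all $f\in C_c(D)$, $u\in C_c(X)$ and $x\in X$.
\end{definition}

\begin{example}
By Section 5 of \cite{V}, (T2) holds for all compact CAS, for all unimodular association schemes, and for $X=G/H$, $D=G//H$ with $G$ unimodular and $H$ compact. It is the hypothesis of the dual product formula \cite[Theorem 6.9]{V}. There are connected CAS with (T2) which do not come from a pair $(G,H)$; see Remark \ref{DR}.
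\end{example}

Subhypergroups are always closed. We call a compact subhypergroup $N\subset D$ \emph{isolated} if it has a neighborhood $O$ such that every subhypergroup contained in $O$ is contained in $N$. We say that $D$ has \emph{no small subhypergroups} if $\{e\}$ is isolated. If $N$ is isolated, then the double coset hypergroup $D//N$ has no small subhypergroups. Our first result needs no scheme.

\begin{theorem}\label{A}
In every hypergroup, each neighborhood of the identity contains an isolated compact subhypergroup.
\end{theorem}

For a CAS and a compact subhypergroup $N$, let $X/N$ be the quotient of $X$ by the equivalence relation $\pi(x,y)\in N$. Manifolds need not be connected, and different components have infinite distance.

\begin{theorem}\label{B}
Let $(X,D,K)$ be a CAS with (T2). There are isolated compact subhypergroups $N_1\supset N_2\supset\cdots$ with intersection $\{e\}$ such that:
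\begin{enumerate}
\item[\rm(1)] Each $X/N_i$ is a complete real-analytic Riemannian manifold. The distance between the classes of $x$ and $y$ depends only on $\pi(x,y)$, and the volume is a multiple of the image of $\omega_X$.
\item[\rm(2)] The maps $X/N_{i+1}\to X/N_i$ are proper analytic submersions, and $X$ is their projective limit.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{C}
For a CAS $(X,D,K)$ with (T2) the following are equivalent:
\begin{enumerate}
\item[\rm(1)] $X$ has finite covering dimension and is locally connected.
\item[\rm(2)] $D$ has no small subhypergroups.
\item[\rm(3)] $X$ admits the structure of a real-analytic manifold such that all $T_h$ map analytic functions to analytic functions.
\end{enumerate}
In this case the structure in (3) can be chosen with the following further properties. There is a complete analytic Riemannian metric whose distance is a function of $\pi$ and whose volume is a multiple of $\omega_X$. The functions $a\in C_0(D)$ with $a\circ\pi$ analytic are dense in $C_0(D)$. Moreover, each point of $D$ has a neighborhood homeomorphic to a finite polyhedron.
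\end{theorem}

For a unimodular group $X=D=G$ this is the classical theorem. The classical theorem is not used in the proofs.

The original purpose of CAS is explained in \cite[Remark 7.5]{V}. Many series of Gelfand pairs can be interpolated by hypergroups with a real parameter. Schemes for all values of this parameter would give positive dual product formulas. Voit showed that certain natural candidates, which live on the spaces of the group cases, are not schemes. This left open the possibility of other spaces $X$, for instance fractal ones. Theorem \ref{C} excludes it under (T2). We state this for R\"osler's hypergroups $(C_q,*_m)$ of type $BC_q$ with real $m>2q-1$ \cite{R}. For integers $m$ they belong to the noncompact Grassmann manifolds of signature $(m,q)$ over $\mathbb F=\R,\mathbb C,\mathbb H$. Put $d_{\mathbb F}:=\dim_\R\mathbb F$.

\begin{corollary}\label{D}
If $(C_q,*_m)$ is associated with a CAS with (T2), on any space $X$, then $X$ is a manifold of dimension $d_{\mathbb F}mq$. In particular, $d_{\mathbb F}mq$ is an integer.
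\end{corollary}

Let us comment on earlier work and on the methods. Other topological versions of association schemes were studied by Barg and Skriganov \cite{BS} and Nakada \cite{N}. We know of no earlier version of Theorems \ref{A}--\ref{C} for general hypergroups or schemes. For compact hypergroups, Theorem \ref{A} is an easy consequence of the Peter--Weyl theorem \cite{Vr}. A related rigidity theorem, for metric spaces with a Euclidean heat kernel, is due to Carron and Tewodrose \cite{CT}.

The classical proofs use conjugation, commutators and one-parameter subgroups, and none of these is available here. Our proof of Theorem \ref{A} follows the outline of subgroup trapping as presented by Tao \cite{T}. It replaces powers of elements by random walks, and conjugation by the compactness of convolution operators. The main new step for Theorems \ref{B} and \ref{C} is to solve the equation
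$$f=(f*f^-)^k*\eta$$
on $D$, where $f^-(h):=f(\bar h)$ and the power is taken pointwise. The functions $f(\pi(x,\cdot))$, $x\in X$, then solve a single Fredholm equation in $L^2(X)$, so that locally they lie in a finite-dimensional analytic manifold. We combine this with two known ideas. Kirchheim and Preiss \cite{KP} described supports of uniformly distributed measures by analytic equations. Szab\'o \cite{Sz} embedded harmonic manifolds into Hilbert space so that all geodesics become congruent.

Section 2 collects the facts we need. Theorem \ref{A} is proved in Section 3. We solve the convolution equation in Section 4 and study the resulting embeddings in Section 5. Section 6 contains the proofs of Theorems \ref{B} and \ref{C}. In Section 7 we prove Corollary \ref{D} and answer Problems (1), (2), (4) and (5) of \cite[Section 13]{V}. Section 8 lists what remains open.

\section{Hypergroups and continuous association schemes}

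Let $D$ be a hypergroup with left Haar measure $\omega$, which exists by \cite{Cha}. For $A,B\subset D$ let $A*B$ be the union of the sets $\supp(\delta_a*\delta_b)$ with $a\in A$, $b\in B$, and let $A^m$ be the $m$-fold product. We write $f(a*b):=\int f\,d(\delta_a*\delta_b)$. Function spaces are real. The following facts are standard; see \cite{J}, \cite{BH}.

\begin{facts}\label{hyp}
\begin{enumerate}
\item[(1)] Products of compact sets are compact. The relations $c\in a*b$, $b\in\bar a*c$ and $a\in c*\bar b$ are equivalent. If $O$ is a neighborhood of a compact subhypergroup $N$ and $m\in\mathbb N$, then $N$ has a compact symmetric neighborhood $W$ with $W^m\subset O$.
\item[(2)] The map $\lambda(\mu)f:=\mu*f$ is a faithful, norm-decreasing $*$-representation of the bounded measures on $L^2(D)$. The map $h\mapsto\lambda(h):=\lambda(\delta_h)$ is strongly continuous. For $\eta\in C_c(D)$, the operator $f\mapsto f*\eta$ commutes with $\lambda$. It is Hilbert--Schmidt on the functions vanishing off a fixed compact set.
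\item[(3)] The normalized Haar measure $\omega_H$ of a compact subhypergroup $H$ is symmetric, and $\delta_h*\omega_H=\omega_H$ for $h\in H$. Thus $\lambda(\omega_H)$ is an orthogonal projection.
\item[(4)] For $0\ne f\in L^2(D)$, the function $(f*f^-)(h)=\langle\lambda(h)f,f\rangle$ belongs to $C_0(D)$. It vanishes off $L*L^-$ if $f$ vanishes off the compact set $L$. It takes its maximum $\|f\|_2^2$ precisely on $\{h:\lambda(h)f=f\}$. This set is a compact subhypergroup, since a continuous function whose mean equals its maximum is constant on the support of the measure.
\end{enumerate}
\end{facts}

Now let $(X,D,K)$ be a CAS, and put $\pi_x:=\pi(x,\cdot)$. By \cite[4.7, 4.8, 4.12]{V}, we have $\pi(y,x)=\overline{\pi(x,y)}$, the maps $\pi_x$ are open and proper, and $\mu\mapsto T_\mu:=\int T_h\,d\mu(h)$ is a norm-decreasing $*$-representation on $L^2(X)$. The next lemma is our substitute for a transitive group.

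\begin{lemma}\label{transfer}
There is a point $z$ with $\pi(x,z)=a$ and $\pi(z,y)=b$ if and only if $\pi(x,y)\in a*b$. Hence, if $\pi(x,y)=\pi(x',y')$, then for each $z$ there is $z'$ with $\pi(x',z')=\pi(x,z)$ and $\pi(z',y')=\pi(z,y)$.
\end{lemma}

\begin{proof}
Compare the supports of the two measures at $x$ in axiom (3). They are the closures of $\bigcup_{z\in R_a(x)}R_b(z)$ and $\bigcup_{h\in a*b}R_h(x)$. Both unions are compact by \cite[Lemma 4.8]{V}.
\end{proof}

\begin{lemma}\label{T2}
Assume (T2). Then $D$ is unimodular, and for all $x,y\in X$,
\begin{align}
\omega_X&=\int_DK_h(x,\cdot)\,d\omega(h),\qquad \pi_x(\omega_X)=\omega,\label{disint}\\
(f*g)(\pi(x,y))&=\int_Xf(\pi(x,z))\,g(\pi(z,y))\,d\omega_X(z)\qquad(f,g\in L^2(D)).\label{comp}
\end{align}
\end{lemma}

\begin{proof}
For (\ref{disint}) let $f$ increase to $1$ in (T2). For $f\in C_c(D)$, the adjoint of $T_f$ equals $T_{f^-\omega}$ by (T2), and it equals $T_{(f\omega)^-}$ by axiom (4). The map $\mu\mapsto T_\mu$ is injective, because $T_\mu(g\circ\pi_x)(x)=\int g\,d\mu$. Thus $\omega^-=\omega$. For $f,g\in C_c(D)$, the two sides of (\ref{comp}) are continuous kernels of $T_{f*g}=T_fT_g$. The general case follows by density.
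\end{proof}

\section{Small subhypergroups}

In this section $D$ is an arbitrary hypergroup. We begin with the compact case.

\begin{lemma}\label{PW}
Theorem \ref{A} holds for compact hypergroups.
\end{lemma}

\begin{proof}
Let $U$ be an open neighborhood of $e$. The finite-dimensional $\lambda$-invariant subspaces span a dense subspace of $L^2(D)$ \cite{Vr}. As $\lambda$ is faithful and $D\setminus U$ is compact, there is such a subspace $E$ for which the subhypergroup $N:=\{h:\lambda(h)|_E=I\}$ lies in $U$. Let $H$ be a subhypergroup contained in the open set $\{h:\|\lambda(h)|_E-I\|<1\}$. Then $\lambda(\omega_H)|_E$ is a projection at distance less than $1$ from $I$, so it equals $I$. By \ref{hyp}(3), $H\subset N$.
\end{proof}

\begin{proposition}\label{trap}
There are a neighborhood $V$ of $e$ and a compact subhypergroup which contains all subhypergroups contained in $V$.
\end{proposition}

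\begin{proof}
Suppose that this is false. Fix a compact symmetric neighborhood $W_0$ of $e$ and a decreasing base $(V_n)$ of compact neighborhoods of $e$. For each $n$ there are finitely many subhypergroups $H_{n,i}\subset V_n$ such that some power of $\bigcup_iH_{n,i}$ is not contained in $W_0^8$. Otherwise the subhypergroups in $V_n$ would generate a subhypergroup of $W_0^8$.

Let $\mu_n$ be the mean of the Haar measures of the $H_{n,i}$, and let $\mu_n^t$ be its convolution powers. Then $0\le\lambda(\mu_n)\le I$. Put
$$\mathcal E_n(f):=\langle f-\mu_n*f,f\rangle=\frac12\int_D\int_D(f(a)-f(b))^2\,d(\mu_n*\delta_b)(a)\,d\omega(b).$$
This is also the mean over $i$ of $\|(I-P_{n,i})f\|_2^2$, where $P_{n,i}:=\lambda(\omega_{H_{n,i}})$.

\emph{Step 1. For $L\subset D$ compact and $\eta\in C_c(D)$ there are numbers $\varepsilon_n\to0$ with $\mathcal E_n(f*\eta)\le\varepsilon_n\mathcal E_n(f)$ for all $f\in L^2(D)$ vanishing off $L$.}

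The function $g:=(I-P_{n,i})f$ vanishes off $V_1*L$, and
$$(I-P_{n,i})(f*\eta)=g*\eta=(I-P_{n,i})(g*\eta).$$
The operator $S:g\mapsto g*\eta$ is compact on $L^2(V_1*L)$, and $\lambda(h)\to I$ strongly as $h\to e$. We may therefore take $\varepsilon_n:=\sup_{h\in V_n}\|(I-\lambda(h))S\|^2$.

\emph{Step 2. For each compact symmetric neighborhood $W$ of $e$ there are numbers $\gamma_n\to0$ such that, for all $s,t\in\mathbb N$,}
\begin{equation}\label{escape}
\mu_n^s(D\setminus W)\le\tfrac14\quad\Longrightarrow\quad\mu_n^t(D\setminus W^8)\le\gamma_n\,t/s.
\end{equation}

Assume the left-hand inequality, and put $g:=\mu_n^s*1_{W^2}$. By \ref{hyp}(1), $g\ge3/4$ on $W$ and $g\le1/4$ off $W^3$. Hence $\psi:=\min(1,\max(0,2g-\frac12))$ equals $1$ on $W$ and vanishes off $W^3$. Since $(1-u)u^{2s}\le1/(2s)$ on $[0,1]$, the spectral theorem gives
$$\mathcal E_n(\psi)\le4\,\mathcal E_n(g)\le2\,\omega(W^2)/s.$$
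Fix $0\ne\eta\in C_c(D)$ with $\eta\ge0$ and support in $W$, and put $\varphi:=\psi*\eta$. Then $\varphi$ vanishes off $W^4$, and $\|\varphi\|_2\ge\|1_W*\eta\|_2>0$. By \ref{hyp}(4), the inequality $1-u^t\le t(1-u)$, and Step 1,
$$\|\varphi\|_2^2\,\mu_n^t(D\setminus W^8)\le\langle\varphi-\mu_n^t*\varphi,\varphi\rangle\le t\,\mathcal E_n(\varphi)\le2\,\omega(W^2)\,\varepsilon_n\,t/s.$$

\emph{Step 3. The contradiction.} For $W\subset W_0$ as in Step 2, let $t_n(W)$ be the least $t$ with $\mu_n^t(D\setminus W)>1/4$. If $t_n(W_0)$ were infinite, then (\ref{escape}) with $s\to\infty$ would show that all $\mu_n^t$ are supported in $W_0^8$. This contradicts the choice of the $H_{n,i}$. Thus $t_n(W)\le t_n(W_0)<\infty$. Also $t_n(W)\ge2$ for large $n$.

Apply (\ref{escape}) with $s=t_n(W)-1$. It shows that $\mu_n^{u_n}(D\setminus W^8)\to0$ for every sequence of integers $u_n\ge 0$ with $u_n=O(t_n(W))$. Fix a free ultrafilter on $\mathbb N$. Along it, all these sequences $\mu_n^{u_n}$ converge weakly to symmetric probability measures on $W^8$, and the set of limits is closed under convolution. So the closure $H(W)$ of the union of their supports is a compact subhypergroup, with
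$$H(W)\subset W^8\cap H(W_0).$$

By Lemma \ref{PW}, there is a subhypergroup $N$ in the interior of $W_0$ which is isolated in $H(W_0)$. By \ref{hyp}(1), we can choose the set $W\subset W_0$ to be a neighborhood of $N$ so small that every subhypergroup in $W^8\cap H(W_0)$ lies in $N$. Then $H(W)\subset N$. But the limit of $\mu_n^{t_n(W)}$ gives mass at least $1/4$ to the complement of the interior of $W$, which is disjoint from $N$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $U$ be a neighborhood of $e$. Take an open $V$ and a compact subhypergroup $H$ as in Proposition \ref{trap}. By Lemma \ref{PW}, some $N\subset U\cap V$ is isolated in $H$. Since every subhypergroup in $V$ lies in $H$, $N$ is isolated in $D$.
\end{proof}

\section{A nonlinear convolution equation}

\begin{proposition}\label{soliton}
Let $N$ be an isolated compact subhypergroup of a unimodular hypergroup $D$. Then there are an integer $k\ge2$ and nonnegative functions $\eta\in C_c(D)$ and $f\in L^1(D)\cap L^2(D)$ with $\|f\|_2=1$ such that $p:=f*f^-$ satisfies
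$$f=p^k*\eta\qquad\text{and}\qquad\{h:p(h)=1\}=N.$$
\end{proposition}

\begin{proof}
Choose a compact symmetric neighborhood $L$ of $N$ such that all subhypergroups in $L^4$ lie in $N$. Fix $\eta\in C_c(D)$ with $\eta\ge0$, $\int\eta\,d\omega=1$ and support in $L$. For a probability measure $\sigma$ on $D$ put
$$f_\sigma:=\sigma*\eta,\qquad p_\sigma:=\|f_\sigma\|_2^{-2}\,f_\sigma*f_\sigma^-.$$
Then $0\le p_\sigma\le p_\sigma(e)=1$ and $\int p_\sigma\,d\omega=\|f_\sigma\|_2^{-2}$. The map $a\mapsto\delta_a*\eta$ is bounded and continuous with values in $L^1\cap L^2$. Hence $\sigma\mapsto f_\sigma\in L^1\cap L^2$ and $\sigma\mapsto p_\sigma\in L^1\cap C_0$ are continuous for weak convergence of measures.

The probability measures $\sigma$ on $L$ form a compact set. For each of them, $\{p_\sigma=1\}$ is a subhypergroup in $L^4$ by \ref{hyp}(4), so it lies in $N$. By compactness there are $\kappa>0$ and a neighborhood $V$ of $e$ such that, for all these $\sigma$, we have $p_\sigma\le1-4\kappa$ off $L$ and $p_\sigma\ge1-\kappa$ on $V$. Moreover, $\|f_\sigma\|_2$ is bounded away from $0$.

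Now $\|f_\sigma-f_{\sigma'}\|_2\le\|\eta\|_2\|\sigma-\sigma'\|_{TV}$. Put $\theta:=1-3\kappa$ and $\theta':=1-2\kappa$. It follows that there are $\varepsilon,C>0$ such that $\sigma(D\setminus L)\le\varepsilon$ implies
\begin{equation}\label{bounds}
p_\sigma\le\theta\ \text{ off }L,\qquad p_\sigma\ge\theta'\ \text{ on }V,\qquad\int p_\sigma\,d\omega\le C.
\end{equation}
Decrease $\varepsilon$ so that $2C\|\eta\|_2^2\,\varepsilon\le\theta$. Since $\theta<\theta'$, we can then choose $k\ge2$ with
\begin{equation}\label{k}
C\theta^{k-1}\le\tfrac\varepsilon2\,(\theta')^k\,\omega(V).
\end{equation}

Put $L_0:=L$ and $L_{j+1}:=L_j*L^2*L_j$. Let $\mathcal K$ be the set of probability measures $\sigma$ with
$$\omega_N*\sigma=\sigma,\qquad\sigma(D\setminus L_j)\le2^{-j}\varepsilon\quad(j\ge0).$$
This set contains $\omega_N$, and it is convex and weakly compact. We claim that the continuous map
$$\Phi(\sigma):=\Bigl(\int p_\sigma^k\,d\omega\Bigr)^{-1}p_\sigma^k\,\omega$$
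maps $\mathcal K$ into itself.

Let $\sigma\in\mathcal K$, and split it into its parts on and off $L_j$. This gives $f_\sigma=f'+f''$, where $f'$ vanishes off $L_j*L$ and $\|f''\|_2\le2^{-j}\varepsilon\|\eta\|_2$. For $h\notin L_{j+1}$ we have $\langle\lambda(h)f',f'\rangle=0$, and hence
$$p_\sigma(h)\le2C\|\eta\|_2^2\,2^{-j}\varepsilon\le2^{-j}\theta.$$
With (\ref{bounds}) and (\ref{k}) we obtain
$$\Phi(\sigma)(D\setminus L_0)\le\varepsilon/2,\qquad\Phi(\sigma)(D\setminus L_{j+1})\le2^{-j(k-1)}\varepsilon/2\le2^{-j-1}\varepsilon.$$
Next, $\lambda(n)f_\sigma=f_\sigma$ for $n\in N$, so $p_\sigma(n*h)=p_\sigma(h)$. Apply this at a maximum point of $p_\sigma$ on a coset $N*h$. It shows that $p_\sigma$ is constant on the coset. The same then holds for $p_\sigma^k$, and so $\omega_N*\Phi(\sigma)=\Phi(\sigma)$. This proves the claim.

By the Schauder--Tychonoff theorem, $\Phi$ has a fixed point $\sigma\in\mathcal K$. Then $f:=f_\sigma/\|f_\sigma\|_2$ is a positive multiple of $p_\sigma^k*\eta$, and we absorb the constant in $\eta$. The subhypergroup $\{p_\sigma=1\}$ contains $N$ and lies in $L$, so it equals $N$.
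\end{proof}

From now on, through Section 6, $(X,D,K)$ is a CAS with (T2).

\begin{definition}\label{adm}
A continuous map $F$ from $X$ into a real Hilbert space $\cH$ is \emph{admissible} if:
\begin{enumerate}
\item[(1)] $\langle F(x),F(y)\rangle=p(\pi(x,y))$ for some $p\in C_0(D)\cap L^1(D)$ with $p\ge0$ and $p(e)>0$.
\item[(2)] $Av:=\langle v,F(\cdot)\rangle$ defines a bounded operator $A:\cH\to L^2(X)$.
\item[(3)] There is a continuous polynomial map $\Psi:\cH\to\cH$, all of whose differentials $d\Psi(v)$ are compact operators, with $\Psi(F(x))=F(x)$ for all $x\in X$.
\end{enumerate}
\end{definition}

Finite direct sums of admissible maps are admissible. By (1), $A$ also maps $\cH$ boundedly into $C_0(X)$. Moreover, the sets $\{y:\|F(y)-F(x)\|^2\le p(e)\}$ are compact, so $F$ is a proper map onto $F(X)$.

\begin{lemma}\label{exist}
For each isolated compact subhypergroup $N$ there is an admissible map $F$ such that $F(x)=F(y)$ if and only if $\pi(x,y)\in N$.
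\end{lemma}

\begin{proof}
Take $f,p,k,\eta$ from Proposition \ref{soliton}, and put $\cH:=L^2(X)$ and $F(x):=f\circ\pi_x$. By (\ref{comp}), $\langle F(x),F(y)\rangle=p(\pi(x,y))$. This gives continuity, property (1), and the statement on the fibers. Property (2) holds because $A=T_f$ and $f\in L^1(D)$. Define
$$\Psi(v):=T_{\eta^-}\bigl((Av)^k\bigr).$$
As $A$ is bounded into $L^2\cap C_0$, this is a continuous polynomial map. By (\ref{comp}),
$$\Psi(F(x))(y)=\int_Xp(\pi(x,z))^k\,\eta(\pi(z,y))\,d\omega_X(z)=(p^k*\eta)(\pi(x,y))=F(x)(y).$$
Finally, $d\Psi(v)w=k\,T_{\eta^-}((Av)^{k-1}Aw)$. The operator $w\mapsto(Av)^{k-1}Aw$ has the kernel $(Av)(z)^{k-1}f(\pi(z,y))$. By (\ref{disint}), this kernel has the finite $L^2$-norm $\|(Av)^{k-1}\|_2$. So the operator is Hilbert--Schmidt.
\end{proof}

\section{Analytic embeddings}

We fix an admissible map $F$ and put $M:=F(X)$. The aim of this section is:

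\begin{theorem}\label{manifold}
$M$ is a finite-dimensional analytic submanifold of $\cH$. The induced Riemannian metric is complete, and its distance has the form $d(F(x),F(y))=\ell(\pi(x,y))$. Its volume is a constant multiple of $F(\omega_X)$.
\end{theorem}

Call $v\in M$ a \emph{smooth point} if $M$ agrees with a finite-dimensional analytic submanifold near $v$. We first show that smooth points are dense. Then we use Lemma \ref{transfer} to obtain estimates which are uniform over all smooth points.

\begin{lemma}\label{dense}
$M$ is the common zero set of a family of continuous polynomials on $\cH$, and the smooth points are dense in $M$.
\end{lemma}

\begin{proof}
By (\ref{disint}), each $v\in M$ satisfies
\begin{equation}\label{eqs}
\|v\|^2=p(e),\qquad\int_X(Av)^j\,d\omega_X=\int_Dp^j\,d\omega\quad(j\ge2).
\end{equation}
Conversely, assume (\ref{eqs}). Letting $j\to\infty$ through even values gives $\|Av\|_\infty=p(e)$. Since $Av\in C_0(X)$, there is $y$ with $|\langle v,F(y)\rangle|=p(e)$. Thus $v=\pm F(y)$, and the equation with $j=3$ excludes the minus sign.

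For $v\in M$, the operator $I-d\Psi(v)$ is Fredholm. Let $\Pi$ be the orthogonal projection onto its range. By the analytic implicit function theorem, the solutions of $\Pi(w-\Psi(w))=0$ near $v$ form a finite-dimensional analytic submanifold. It contains a neighborhood of $v$ in $M$.

Now let $U\subset M$ be open and nonempty. Consider all pairs $(v,Z)$, where $v\in U$ and $Z$ is a finite-dimensional analytic submanifold containing a neighborhood of $v$ in $M$. Choose one with $\dim Z$ minimal. We may assume that $Z$ is a connected coordinate domain. Let $M'\subset Z\cap U$ be an open neighborhood of $v$ in $M$.

If an analytic function $g$ on $Z$ vanishes on $M'$, then so does $dg$. Otherwise the zero set of $g$ near some point of $M'$ would contradict minimality. By induction, all partial derivatives of $g$ vanish on $M'$, and hence $g=0$. So the equations (\ref{eqs}) hold on $Z$. This means that $Z\subset M$, and $v$ is a smooth point.
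\end{proof}

Let $d(v,w)\in[0,\infty]$ be the infimum of the lengths of paths in $M$ from $v$ to $w$. Let $d_\varepsilon(v,w)$ be the corresponding infimum over finite chains in $M$ with steps of norm at most $\varepsilon$. For small $\varepsilon$, all chains of bounded length from a fixed point stay in a compact set. Indeed, their points can be reached by a bounded number of steps $F(x)\to F(y)$ with $\pi(x,y)$ in the compact set $\{p\ge p(e)/2\}$. By the Arzel\`a--Ascoli theorem, $d=\lim_{\varepsilon\to0}d_\varepsilon$, closed $d$-balls are compact, and points at finite distance are joined by a shortest path.

The norm $\|F(x)-F(y)\|$ depends only on $\pi(x,y)$. By repeated use of Lemma \ref{transfer}, the same holds for $d_\varepsilon$. Therefore
$$d(F(x),F(y))=\ell(\pi(x,y))$$
for some function $\ell$ on $D$.

\begin{lemma}\label{geod}
The distance $d$ induces the topology of $M$. There are $r,C>0$ with $Cr<1$ such that each shortest path $c:[0,\tau]\to M$ with unit speed and $0<\tau<r$ has the form
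$$c(t)=\sum_{j\ge0}c_jt^j\qquad\text{with}\qquad\|c_j\|\le C^j\quad(j\ge1).$$
\end{lemma}

\begin{proof}
Fix a smooth point $F(x_0)$. Near it, $M$ is an analytic Riemannian manifold with distance $d$. If $F(x_n)\to F(x)$, choose $y_n$ with $\pi(x_0,y_n)=\pi(x,x_n)$. Then $F(y_n)\to F(x_0)$, so $d(F(x),F(x_n))=d(F(x_0),F(y_n))\to0$. As $d$ dominates the norm distance, the first claim follows.

The exponential map at $F(x_0)$ is analytic. So we can choose $r,C$ such that the $d$-ball of radius $r$ around $F(x_0)$ is a normal ball whose radial geodesics have expansions as stated.

Let $c$ be given, and write $c(t)=F(w_t)$. Choose $y$ with $\pi(x_0,y)=\pi(w_0,w_\tau)$, and let $\gamma$ be the radial geodesic from $F(x_0)$ to $F(y)$. Fix $0\le s\le t\le\tau$. Two applications of Lemma \ref{transfer} give first $z_t$ and then $z_s$ with
\begin{align*}
\pi(x_0,z_t)&=\pi(w_0,w_t),&\pi(z_t,y)&=\pi(w_t,w_\tau),\\
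\pi(x_0,z_s)&=\pi(w_0,w_s),&\pi(z_s,z_t)&=\pi(w_s,w_t).
\end{align*}
The distances between the images of these points are thus the same as along $c$. Shortest paths from $F(x_0)$ are unique in the normal ball, so $F(z_t)=\gamma(t)$ and $F(z_s)=\gamma(s)$. Hence
$$\langle c(s),c(t)\rangle=\langle\gamma(s),\gamma(t)\rangle\qquad(s,t\in[0,\tau]).$$
So $c$ is the image of $\gamma$ under a linear isometry defined on the closed span of $\gamma([0,\tau])$. This span contains the Taylor coefficients of $\gamma$, and the expansion of $c$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{manifold}]
Let $v$ be any smooth point. Expand $\exp_v(\xi)=v+\sum_{j\ge1}P_j(\xi)$ near $0\in T_vM$ into homogeneous polynomials. Short geodesics from $v$ are shortest paths, so Lemma \ref{geod} gives $\|P_j(\xi)\|\le C^j\|\xi\|^j$. By polarization, the symmetric multilinear map belonging to $P_j$ has norm at most $(3C)^j$. Also, $P_1$ is an isometry.

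Hence there is $r_1\in{]0,r[}$, \emph{independent of $v$}, such that the series defines an analytic map $E_v$ on $B:=\{\xi:\|\xi\|<r_1\}$ with $\|dE_v-P_1\|\le1/2$. In particular, $E_v$ is an embedding. By the identity theorem, the equations (\ref{eqs}) hold on $E_v(B)$. So $E_v(B)\subset M$.

Let $w\in M$ with $0<d(v,w)<r_1$, and let $c$ be a shortest path from $v$ to $w$. For small $t$ we have $c(t)=E_v(t\xi)$ with a unit vector $\xi$. Both sides are given by power series, so this holds along the whole path, and $w\in E_v(B)$. Thus the open subset $\{w:d(v,w)<r_1\}$ of $M$ lies in the submanifold $E_v(B)\subset M$, and all its points are smooth. As the smooth points are dense, every point is smooth. Completeness follows from the compactness of closed balls.

For the volume we use the standard argument for uniformly distributed measures; cf.\ \cite{Chr}. Put $\nu:=F(\omega_X)$. The number $V(s):=\nu(B(v,s))=\omega(\{\ell<s\})$ does not depend on $v$. Let $\varphi\in C_c(M)$ be supported in a component of dimension $n$. By Fubini's theorem,
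\begin{equation}\label{unif}
\int\varphi(v)\vol(B(v,s))\,d\nu(v)=V(s)\Bigl(\int\varphi\,d\vol+o(1)\Bigr)\qquad(s\to0).
\end{equation}
Hence $V(s)/s^n$ has a finite positive limit. So $n$ is the same for all components, and $\nu$ is a constant multiple of $\vol$.
\end{proof}

\section{The structure theorems}

\begin{proof}[Proof of Theorem \ref{B}]
Use Theorem \ref{A} to choose isolated compact subhypergroups $N_i$ shrinking to $e$, with $N_{i+1}$ inside an isolating neighborhood of $N_i$. Then $N_{i+1}\subset N_i$. Take $F_i$ for $N_i$ from Lemma \ref{exist}. The map $G_i:=F_1\oplus\cdots\oplus F_i$ is admissible and induces a homeomorphism of $X/N_i$ onto $M_i:=G_i(X)$. So (1) follows from Theorem \ref{manifold}.

The map $M_{i+1}\to M_i$ is the restriction of a linear projection, so it is analytic. It is also proper and surjective. By Sard's theorem, it is a submersion at some point $G_{i+1}(x_0)$. Hence there are $r,C>0$ such that the following holds for $x=x_0$: for each $y$ with $\|G_i(y)-G_i(x)\|<r$ there is $z$ with
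$$G_i(z)=G_i(y),\qquad\|G_{i+1}(z)-G_{i+1}(x)\|\le C\,\|G_i(y)-G_i(x)\|.$$
This statement involves only the values of $\pi$ on three points. By Lemma \ref{transfer} it holds for every $x$. It forces the differential at $G_{i+1}(x)$ to be onto.

Finally, the map $X\to\varprojlim M_i$ is continuous and proper. It is injective since $\bigcap N_i=\{e\}$, and surjective since the fibers of the $G_i$ are compact. So it is a homeomorphism.
\end{proof}

In the next two results, $D$ has no small subhypergroups. We identify $X$ with the manifold $F(X)$, where $F$ comes from Lemma \ref{exist} with $N=\{e\}$. Let $\cA$ be the algebra of all $a\in C(D)$ for which $a\circ\pi$ is analytic on $X\times X$.

\begin{lemma}\label{kernels}
$\cA\cap C_0(D)$ is dense in $C_0(D)$. Each point of $D$ has a neighborhood homeomorphic to a finite polyhedron.
\end{lemma}

\begin{proof}
Let $g\in C_b(D)$ and $j\ge2$. The function $p^j\circ\pi_x=(AF(x))^j\in L^1(X)$ is a continuous polynomial in $F(x)$. By (\ref{comp}),
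\begin{equation}\label{smoothing}
(p^j*g*p^j)(\pi(x,y))=\iint p(\pi(x,z))^j\,g(\pi(z,w))\,p(\pi(y,w))^j\,d\omega_X(z)\,d\omega_X(w),
\end{equation}
so $p^j*g*p^j\in\cA$. Since $p<1$ off $e$, the normalized measures $p^j\omega$ tend weakly to $\delta_e$. For $g\in C_c(D)$, the normalized functions $p^j*g*p^j\in C_0(D)$ therefore tend to $g$ uniformly.

Fix $x\in X$ and a closed coordinate ball $Q\subset X$. The germs of analytic functions along $Q\times Q$ form a Noetherian ring \cite{Fr}. Apply this to the functions $(y,y')\mapsto a(\pi(x,y))-a(\pi(x,y'))$ with $a\in\cA$. It follows that finitely many $a_1,\dots,a_m\in\cA$ separate the points of $\pi_x(Q)$. So $\pi_x(Q)$ is homeomorphic to the image of $Q$ under an analytic map into $\R^m$. This image is compact and subanalytic, and hence triangulable \cite{H}. The claim follows because $\pi_x$ is open and onto.
\end{proof}

\begin{proposition}\label{Th}
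Each $T_h$ maps analytic functions on $X$ to analytic functions.
\end{proposition}

\begin{proof}
We may assume that $\dim X>0$. Let $a\in\cA$. By (\ref{comp}), the mean of $a\circ\pi_x$ over a ball of radius $s$ around $y$ depends only on $s$ and $\pi(x,y)$. Letting $s\to0$, we see that the Laplacian $\Delta(a\circ\pi_x)(y)$ depends only on $\pi(x,y)$. As $\cA$ is an algebra, the same is true of
$$\langle\nabla(a\circ\pi_x),\nabla(b\circ\pi_x)\rangle(y)\qquad(a,b\in\cA).$$
So the dimension of the span of these gradients is a bounded, lower semicontinuous function of $\pi(x,y)$. Call a point of $D$ \emph{regular} if this function is constant near it. The regular points form an open dense set.

\emph{Step 1. Regular points.} Let $h'$ be regular. Choose $a=(a_1,\dots,a_m)$ in $\cA$ whose gradients form a basis of the span near $h'$. In a submersion chart for $a\circ\pi_x$, all functions $b\circ\pi_x$ with $b\in\cA$ are constant on the fibers. Since $\cA$ separates points and $\pi_x$ is open, $a$ maps a neighborhood of $h'$ homeomorphically onto an open subset of $\R^m$. Hence $R_{h'}:=\pi^{-1}(h')$ is an analytic submanifold of $X\times X$. Its projection to the first factor is a proper submersion.

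The Jacobian of $a\circ\pi_x$ is constant on each fiber of $\pi_x$. By the coarea formula, (\ref{disint}) and continuity, $K_{h'}(x,\cdot)$ is the normalized Riemannian measure of $R_{h'}(x)$. A proper analytic submersion is locally analytically trivial. Therefore
\begin{equation}\label{fiber}
x\longmapsto\int w(x,y)\,K_{h'}(x,dy)\quad\text{is analytic for every analytic $w$ on $R_{h'}$.}
\end{equation}

\emph{Step 2. Nearest points.} Let $h$ be a point which is not regular. By Lemma \ref{transfer}, $d(y,R_h(x))=\rho(\pi(x,y))$ for some function $\rho$. Fix $x_0$, and choose $y''$ near $R_h(x_0)$ with $h'':=\pi(x_0,y'')$ regular. On a shortest path from $y''$ to $R_h(x_0)$, choose an interior point $y'$ so close to $y''$ that $h':=\pi(x_0,y')$ is regular. Put $s:=\rho(h')$.

Let $(x,y)\in R_{h'}$. Lemma \ref{transfer} gives $z\in R_{h''}(x)$ with $d(z,y)=\rho(h'')-s$. So $y$ is an interior point of a shortest path from $z$ to $R_h(x)$. At such a point the distance function $\rho\circ\pi_x$ is differentiable, and the nearest point of $R_h(x)$ is unique. It equals
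$$E(x,y):=\exp_y\bigl(-s\,\nabla(\rho\circ\pi_x)(y)\bigr).$$
Near $h'$, $\rho$ is a function of the chart $a$ of Step 1, and this function is differentiable at $a(h')$ because $a\circ\pi_x$ is a submersion. Thus $\nabla(\rho\circ\pi_x)(y)=\sum_i\beta_i\nabla(a_i\circ\pi_x)(y)$ with constants $\beta_i$ which do not depend on $(x,y)\in R_{h'}$. So $E$ is analytic on $R_{h'}$.

\emph{Step 3. A coupling.} Fix $x$. Let $g',g\in C_c(D)$ be nonnegative with $g'(h')>0$ and $g(h)>0$, and let $\varepsilon>0$. Normalize the nonzero measure
$$g'(\pi(x,y))\;1_{\{d(y,z)\le s+\varepsilon\}}\;g(\pi(x,z))\,d\omega_X(y)\,d\omega_X(z)$$
to a probability measure. By (\ref{comp}), the densities of both marginals are functions of $\pi_x$. By (\ref{disint}), the marginals are therefore mixtures of the measures $K_l(x,\cdot)$, with $l\in\supp g'$ and $l\in\supp g$ respectively.

Let $\varepsilon\to0$, and let the supports shrink to $h'$ and $h$. A weak limit point has the marginals $K_{h'}(x,\cdot)$ and $K_h(x,\cdot)$, and it is carried by $\{d(y,z)\le s\}$. So it is carried by the graph of $E(x,\cdot)$. Hence
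$$T_hu(x)=\int u(E(x,y))\,K_{h'}(x,dy),$$
and this is analytic for analytic $u$ by (\ref{fiber}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Theorem \ref{manifold}, Lemma \ref{kernels} and Proposition \ref{Th} show that (2) implies (3) and the further assertions. Clearly (3) implies (1).

Assume (1), and consider the manifolds $M_i=X/N_i$ of Theorem \ref{B}. By Ehresmann's theorem, the maps $M_{i+1}\to M_i$ are fiber bundles. So a cube of full dimension in $M_i$ lifts successively to all $M_j$ with $j>i$, and thus embeds into $X$. Hence $\dim M_i\le\dim X$.

It follows that, for some $i$, all maps $M_{j+1}\to M_j$ with $j\ge i$ are finite coverings. The preimage in $X$ of an open coordinate ball $B\subset M_i$ is then homeomorphic to $B\times Z$, where $Z=\pi_x^{-1}(N_i)$ is a projective limit of finite sets. As $X$ is locally connected, $Z$ is finite. So $N_i$ is finite, and $N_j=\{e\}$ for large $j$. Thus $\{e\}$ is isolated.
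\end{proof}

\section{Consequences and examples}

We first show that the dimension of $X$ can be read off from the hypergroup.

\begin{proposition}\label{dim}
Let $(X,D,K)$ be a commutative CAS with (T2). Let $\alpha$ be a real character in the support of the Plancherel measure of $D$, with $\alpha(h)<1$ for all $h\ne e$ near $e$. Then $X$ is an analytic manifold. If $n$ is its dimension, then for every small neighborhood $U$ of $e$ there is $c>0$ with
$$\omega(\{h\in U:1-\alpha(h)\le s^2\})\sim c\,s^n\qquad(s\to0).$$
\end{proposition}

\begin{proof}
If $H$ is a subhypergroup in a small neighborhood of $e$, then the number $\int\alpha\,d\omega_H$ is positive and equal to its square. So $\alpha=1$ on $H$, and $H=\{e\}$. Thus Theorem \ref{C} applies. We have $p^j*\alpha*p^j=(\int p^j\alpha\,d\omega)^2\alpha$, and the factor is nonzero for large $j$. By (\ref{smoothing}), $\alpha\circ\pi$ is analytic.

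The kernel $\alpha\circ\pi$ is positive definite by \cite[Corollary 6.7]{V}. So $d_\alpha:=(1-\alpha\circ\pi)^{1/2}$ satisfies the triangle inequality. Let $Q_x$ be the Hessian of $1-\alpha\circ\pi_x$ at its minimum $x$. Consider the open set on which $Q_x$ has maximal rank.

Suppose that $Q_x$ is degenerate there. Then its kernels locally contain a smooth vector field without zeros. Along an integral curve $\gamma$ we have $d_\alpha(\gamma(s),\gamma(t))=O(|s-t|^{3/2})$. By subdivision, $d_\alpha$ vanishes along $\gamma$, contrary to the assumption on $\alpha$. So some $Q_x$ is nondegenerate. The claim now follows from the Morse lemma and (\ref{disint}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
We use the following facts from \cite{R}. The space $C_q$ is a Weyl chamber of type $B_q$ in $\R^q$. The Haar measure has the density $\prod_\beta|\sinh\beta(t)|^{m_\beta}$, where the positive roots $\beta(t)=t_i$, $2t_i$, $t_i\pm t_j$ have the multiplicities $d_{\mathbb F}(m-q)$, $d_{\mathbb F}-1$, $d_{\mathbb F}$. The Heckman--Opdam functions with nonzero real spectral parameter are real characters in the support of the Plancherel measure. They are analytic, invariant under signed permutations, and eigenfunctions of the radial Laplacian with negative eigenvalue.

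Such a character therefore satisfies $\alpha(t)=1-c|t|^2+O(|t|^4)$ with $c>0$. The exponent in Proposition \ref{dim} is then $q+\sum_\beta m_\beta=d_{\mathbb F}mq$.
\end{proof}

In the same way, the Bessel--Kingman hypergroup with Haar measure $t^{\nu-1}dt$ is associated with a CAS with (T2) only if $\nu$ is an integer. For integers $\nu$ it is realized on $\R^\nu$.

We turn to the problems in \cite[Section 13]{V}. Recall that property (T1) means
$$T_h(f\circ\pi_x)(y)=f(\pi(x,y)*h)\qquad(f\in C_c(D),\ h\in D,\ x,y\in X).$$
Problem (1) asks whether (T1) can hold without (T2), and Problem (2) asks whether (T2) implies (T1).

\begin{proposition}
A CAS has (T2) if and only if it has (T1) and is unimodular. In particular, (T1) and (T2) are equivalent for commutative CAS. They are not equivalent in general.
\end{proposition}

\begin{proof}
Assume (T2). Unimodularity was shown in Lemma \ref{T2}. Comparing the kernels in $T_hT_{f^-}=T_{\delta_h*f^-}$ at $(y,x)$ gives (T1).

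Now assume (T1) and unimodularity. By \cite[Lemma 5.8]{V}, $\pi_x(\omega_X)=c(x)\,\omega$ with a function $c>0$, which is clearly continuous. By (T1) and axiom (4), for $f,g\in C_c(D)$ and $u\in C_c(X)$,
$$\int_X(f\circ\pi_x)\,T_gu\,d\omega_X=\int_X((f*g)\circ\pi_x)\,u\,d\omega_X.$$
Let $f$ run through an approximate identity. We find that $T_g$ has the kernel $g(\pi(x,y))/c(x)$. As $T_g^*=T_{g^-}$, the function $c$ is constant. This is (T2).

Finally, let $X=D$ be a group which is not unimodular. Put $K_h(x,\cdot):=\delta_{xh}$, and let $\omega_X$ be a right Haar measure. This CAS has (T1), but not (T2).
\end{proof}

Problem (4) asks whether every CAS shares its map $\pi$ with a CAS which has (T2). The answer is negative, even for commutative CAS.

\begin{example}\label{noT2}
Let $X:=H^3\times\R$, where $H^3$ is hyperbolic space of curvature $-1$. Let $M_r$ be the mean over spheres of radius $r$ in $H^3$, and let $S_t$ be translation by $t$ in $\R$. The classical formula
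$$M_rM_{r'}=\int_{|r-r'|}^{r+r'}\frac{\sinh t}{2\sinh r\sinh r'}\,M_t\,dt$$
shows that the operators $\frac{\sinh r}{r}M_r$ multiply like the spherical means of $\R^3$; cf.\ \cite[Section 9]{V}. Hence
$$\Theta(\sigma):=\int_{\R^3\times\R}\frac{\sinh|\xi|}{|\xi|}\,M_{|\xi|}S_t\,d\sigma(\xi,t)$$
is a homomorphism on the compactly supported $O(3)$-invariant measures on $\R^4$.

Let $\sigma_h$ be the uniform distribution on the sphere of radius $h\ge0$ in $\R^4$. The constants $\beta(h):=\Theta(\sigma_h)1$ form a positive multiplicative function on the radial hypergroup of $\R^4$. The Markov operators $T_h:=\Theta(\sigma_h)/\beta(h)$ multiply according to the deformation of this hypergroup by $\beta$; see \cite[Section 2.3]{BH}. They are symmetric with respect to the volume, and their kernels have the geodesic spheres of $X$ as supports. So we obtain a commutative CAS with $D=[0,\infty[$ for which $\pi$ is the Riemannian distance $d$.

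Suppose that a CAS with (T2) has the same map $\pi$. By (\ref{disint}) and the argument for (\ref{unif}), its measure $\omega_X$ is a multiple of the volume. By (\ref{comp}), ball means preserve the functions of $d(x,\cdot)$. So $\Delta(d(x,\cdot)^2)$ is a function of $d(x,\cdot)$. But if $r$ and $t$ are the distances in the two factors, then $d^2=r^2+t^2$ and $\Delta d^2=4+4r\coth r$. This is a contradiction.
\end{example}

\begin{remark}\label{DR}
Problem (5) asks for connected examples which come neither from groups nor from deformations of group cases. Here it suffices to quote known results. On a Damek--Ricci space \cite{DR}, the spherical means multiply according to a Jacobi hypergroup; see \cite{ADY}. They form a commutative CAS with (T2) in which $\pi$ is the distance. Deformations do not change $\pi$. If $\pi$ came from a pair $(G,H)$, then the space would be two-point homogeneous and hence symmetric. But there are Damek--Ricci spaces which are not symmetric. In particular, the conclusion of Theorem \ref{C} cannot be improved to $X=G/H$, $D=G//H$.
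\end{remark}

\section{Open problems}

\begin{enumerate}
\item[(1)] Do Theorems \ref{B} and \ref{C} and Corollary \ref{D} have analogues without (T2)? Our proofs use (T2) in an essential way. Example \ref{noT2} shows that the general case cannot be reduced to it by changing the kernels.
\item[(2)] Is every compact connected CAS of the form $X=G/H$, $D=G//H$? Theorem \ref{B} turns this into a question on compact analytic Riemannian manifolds. Szab\'o's theorem \cite{Sz} on compact simply connected harmonic manifolds points to a positive answer.
\item[(3)] Is every discrete CAS a generalized association scheme? This is Problem (3) of \cite{V}, and we leave it open.
\end{enumerate}

\end{document}
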